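\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\To}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hor}{Hor}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Spinors, horospheres, and the columns of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mathews' theorem that nonzero spinors correspond to spin-decorated horospheres in hyperbolic 3-space, with determinants corresponding to complex lambda lengths. A spin frame is a matrix in $SL(2,\C)$. The inward spin frames along the horosphere of a spinor are the matrices with that spinor as first column, and the outward ones are the matrices with it as second column. The correspondence then reduces to polar coordinates on $\C^2$, and the lambda length formula, sign included, to a comparison of two matrices.
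\end{abstract}

\section{Introduction}

Mathews in \cite{Mathews} gave a hyperbolic interpretation of the \emph{spinors} of Penrose and Rindler \cite{PR}, that is, of vectors $\kappa = (\xi,\eta) \in \C^2$. A nonzero spinor describes a horosphere in $\hyp^3$ with a \emph{spin decoration}: roughly, a parallel field of directions, whose rotations are counted modulo $4\pi$. His proof passes through Hermitian matrices, null flags in Minkowski space, and Penner's description of horocycles by light cone vectors \cite{Penner}, and then lifts the resulting maps to double covers.

In this paper we work in the double cover from the start. A spin decoration consists of two fields of spin frames along a horosphere, one inward and one outward, and spin frames can be identified with matrices in $SL(2,\C)$. So a spin-decorated horosphere is a pair of sets of matrices. For $\kappa \in \C_*^2 = \C^2 \setminus \{0\}$, put
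\begin{equation}
\label{Eqn:columns}
\begin{aligned}
W^{in}_\kappa &= \{ A \in SL(2,\C) \mid \text{the first column of $A$ is $\kappa$} \}, \\
W^{out}_\kappa &= \{ A \in SL(2,\C) \mid \text{the second column of $A$ is $\kappa$} \}.
\end{aligned}
\end{equation}
We prove \cite[theorem 1]{Mathews} in the following form.

\begin{theorem}
\label{Thm:1}
The map $\kappa \mapsto W_\kappa = (W^{in}_\kappa, W^{out}_\kappa)$ is an $SL(2,\C)$-equivariant diffeomorphism from $\C_*^2$ onto the space of spin-decorated horospheres in $\hyp^3$.
\end{theorem}

In Proposition~\ref{Prop:explicit} we read off the centre, size and direction of $W_\kappa$ in the upper half space model. It follows that this is the same correspondence as in \cite{Mathews}.

From one spin-decorated horosphere to another there is a \emph{complex distance} $d = \rho + i\theta$, defined modulo $4\pi i$, which records the translation and twist along their common perpendicular. The \emph{complex lambda length} is $e^{d/2}$, or $0$ for concentric horospheres. The second half of Mathews' result \cite[theorem 2]{Mathews} computes it by the form $\{\kappa_1,\kappa_2\} = \det(\kappa_1,\kappa_2)$.

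\begin{theorem}
\label{Thm:2}
For all $\kappa_1, \kappa_2 \in \C_*^2$, the complex lambda length from $W_{\kappa_1}$ to $W_{\kappa_2}$ equals $\{\kappa_1,\kappa_2\}$.
\end{theorem}

{\flushleft \textbf{Example.} }
Suppose $\{\kappa_1,\kappa_2\} = 1$. The matrix with columns $(\kappa_1,\kappa_2)$ lies in both $W^{in}_{\kappa_1}$ and $W^{out}_{\kappa_2}$. So the horospheres touch, their spin frames match at the point of contact, and $d = 0$. In the opposite order, the spin frames to compare are $(\kappa_2,-\kappa_1) \in W^{in}_{\kappa_2}$ and $(-\kappa_2,\kappa_1) \in W^{out}_{\kappa_1}$. These differ by a sign, that is, by one full turn, so $d = 2\pi i$ and the lambda length is $-1$.

{\flushleft \textbf{Approach.} }
The proof has one lemma, in Section~\ref{Sec:frames}, which expresses two motions of a spin frame as column operations. A half turn about the second frame vector exchanges the columns, up to a sign; this gives \eqref{Eqn:columns} and Theorem~\ref{Thm:1} in Section~\ref{Sec:horospheres}. A screw motion of complex length $d$ along the first frame vector multiplies the columns by $e^{-d/2}$ and $e^{d/2}$; this gives Theorem~\ref{Thm:2} in Section~\ref{Sec:lambda}. Indeed, we can give the matrix $(\kappa_1,\kappa_2)$ determinant $1$ by dividing either of its columns by $\{\kappa_1,\kappa_2\}$, and the two results are the spin frames at the two feet of the common perpendicular.

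We use the definitions and sign conventions of \cite{Mathews}, which we recall in full, but none of its results. Flags, Minkowski space and changes of model do not appear, and equivariance is visible in \eqref{Eqn:columns}. The proof of Theorem~\ref{Thm:2} in \cite{Mathews} establishes invariance of lambda lengths and then treats in turn the pair $(1,0),(0,1)$, the pairs $(1,0),(0,D)$, and a general pair. Here all linearly independent pairs are treated at once.

{\flushleft \textbf{Hyperbolic geometry applications.} }
In Section~\ref{Sec:applications} we recall how Theorem~\ref{Thm:2} yields Mathews' Ptolemy equation for ideal tetrahedra. The applications to shape parameters and Grassmannians in \cite{Mathews} are also deduced there from the statements proved here, and we do not repeat them.

{\flushleft \textbf{Other related work.} }
The description of decorated horospheres as cosets of the unipotent subgroup $P$ is not new. Zickert \cite[sec.~3.1]{Zickert} identifies horospheres carrying a Euclidean structure with the cosets of $P$ in $PSL(2,\C)$. Mathews \cite[sec.~4]{Mathews} remarks on the spin version, although his proof of Theorem~\ref{Thm:1} goes through flags. This orbit--stabiliser argument is the first step of our proof. What we add to it is the description of the outward field by second columns. That description locates the feet of a common perpendicular, with their spin lifts, without moving the horospheres into a special position. Mathews also suggests, as a quicker route, taking the formulas of Proposition~\ref{Prop:explicit} as a definition. One would then still have to check equivariance and smoothness across $\eta = 0$, and construct the spin lift.

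The closest precursor of our proof of Theorem~\ref{Thm:2} is \cite[lemma 3.5]{Zickert}: two generic cosets of $P$ in $PSL(2,\C)$ have unique representatives differing by a counter-diagonal matrix. After forgetting signs and making one half turn, our two matrices are those representatives. Garoufalidis--Thurston--Zickert \cite{GTZ} use determinants of unipotent cosets as Ptolemy coordinates. Lemma~\ref{Lem:motions} is classical, its first part being the usual description of the frame flow, and both of its one-parameter subgroups occur in Mathews' proof. The name ``spin frame'' for a basis of $\C^2$ with determinant $1$ is used in \cite{PR}.

Springborn \cite{Springborn} treats real vectors and horocycles in $\hyp^2$. Mathews--Varsha give an expanded account of the original proof in \cite{MV_tour} and extend it to $\hyp^4$ in \cite{MV_quat}, and Zymaris \cite{Zymaris} extends it to all dimensions. These last three papers also proceed through flags in Minkowski space.

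\section{Spin frames and matrices}
\label{Sec:frames}

We regard spinors as columns, and write $(\kappa,\tau)$ for the matrix with columns $\kappa,\tau$. We write $e_1$ for the spinor $(1,0)$, and $[\kappa] = \xi/\eta \in \C \cup \{\infty\}$ for nonzero $\kappa = (\xi,\eta)$.

Throughout, $\hyp^3$ is the upper half space $z>0$ with metric $(dx^2+dy^2+dz^2)/z^2$. We put $w = x+iy$ and $o = (0,0,1)$. A \emph{frame} is a right-handed orthonormal basis $(f_1,f_2,f_3)$ of a tangent space of $\hyp^3$, and $\Fr$ is the manifold of frames. Angles of rotation follow the right-hand rule.

We use the standard action of $SL(2,\C)$ on $\hyp^3$, which extends its action on $\C \cup \{\infty\}$ by M\"{o}bius transformations (see e.g.\ \cite[ch.~3--4]{Beardon}). It identifies $PSL(2,\C)$ with the group of orientation-preserving isometries, which acts simply transitively on $\Fr$. The stabiliser of $o$ is $SU(2)$. A real matrix preserves the half plane $y=0$ and acts there as a M\"{o}bius transformation of $\zeta = x+iz$. An upper triangular matrix acts by
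\begin{equation}
\label{Eqn:triangular}
\begin{pmatrix} a & b \\ 0 & a^{-1} \end{pmatrix} . (w,z) = (a^2 w + ab, \; |a|^2 z).
\end{equation}

A \emph{spin frame} is a point of the universal cover $\Fr^S$ of $\Fr$. Fix the frame
\[
F_0 = (-\partial_z, \, \partial_y, \, \partial_x) \quad \text{at } o.
\]
The map $SL(2,\C) \To \Fr$, $A \mapsto A.F_0$, is a double cover, and $SL(2,\C)$ is simply connected. So from now on we identify $\Fr^S$ with $SL(2,\C)$. The matrices $\pm A$ are the two spin frames over $A.F_0$, and the lifted action of $SL(2,\C)$ on spin frames is left multiplication. To translate or rotate a spin frame means to perform that motion continuously on the underlying frame, and lift the resulting path.

A frame or spin frame is \emph{adapted} to an oriented geodesic if it is based on that geodesic and its first vector points along it. The frame $F_0$ is adapted to the geodesic $\gamma_0$ from $\infty$ to $0$. A matrix $(\kappa,\tau) \in SL(2,\C)$ sends $\infty$ to $[\kappa]$ and $0$ to $[\tau]$, so
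\begin{equation}
\label{Eqn:adapted}
\text{the spin frame $(\kappa,\tau)$ is adapted to the geodesic from $[\kappa]$ to $[\tau]$.}
\end{equation}

\begin{lem}
\label{Lem:motions}
Let $A = (\kappa,\tau)$ be a spin frame, adapted to $\gamma$.
\begin{enumerate}
\item
Parallel translation along $\gamma$ by signed distance $\rho$, followed by rotation about $\gamma$ by $\theta$, takes $A$ to $(e^{-d/2}\kappa, \, e^{d/2}\tau)$, where $d = \rho+i\theta$.
\item
Rotation by $-\pi$ about the second frame vector takes $A$ to $(-\tau,\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
Orientation-preserving isometries commute with these motions. Hence if a motion carries $F_0$ along $M_t.F_0$, where $M_t$ is a path in $SL(2,\C)$ starting at the identity, then it carries the spin frame $A$ along $AM_t$. We find such paths in the subgroups
\[
D(d) = \begin{pmatrix} e^{-d/2} & 0 \\ 0 & e^{d/2} \end{pmatrix},
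\qquad
R(t) = \begin{pmatrix} \cos \frac{t}{2} & -\sin \frac{t}{2} \\[2pt] \sin \frac{t}{2} & \cos \frac{t}{2} \end{pmatrix}.
\]

By \eqref{Eqn:triangular}, $D(\rho+i\theta)$ acts as $(w,z) \mapsto (e^{-\rho-i\theta}w, \, e^{-\rho}z)$. As $\gamma_0$ points downwards, this translates by $\rho$ along $\gamma_0$ and rotates by $+\theta$ about it. Letting first $\rho$ and then $\theta$ vary from $0$, we see that the motion in (i) ends at $AD(d) = (e^{-d/2}\kappa, \, e^{d/2}\tau)$.

The real matrix $R(t)$ fixes $o$, the point $\zeta = i$ of the half plane $y=0$, and has derivative $(i \sin\frac{t}{2} + \cos\frac{t}{2})^{-2} = e^{-it}$ there. So it turns the plane of $f_3 = \partial_x$ and $f_1 = -\partial_z$ through the angle $t$, from $f_3$ towards $f_1$. Since it preserves orientation, it rotates $F_0$ by $t$ about $f_3 \times f_1 = f_2$. Thus the motion in (ii) ends at $AR(-\pi) = (-\tau,\kappa)$.
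\end{proof}

\section{From spinors to horospheres}
\label{Sec:horospheres}

A horosphere $H$ is flat in its induced metric. Its \emph{inward} unit normal $N$ is the one pointing away from its centre.

\begin{defn}[\cite{Mathews}]
A \emph{decoration} on $H$ is a parallel unit tangent field $v$. Its \emph{inward} and \emph{outward frame fields} are $(N, v, N \times v)$ and $(-N, v, -N \times v)$. A \emph{spin decoration} is a pair $W = (W^{in}, W^{out})$ of continuous lifts of these two fields to $\Fr^S$, such that $W^{out}$ is obtained from $W^{in}$ by rotating by $-\pi$ about $v$.
\end{defn}

We identify $W^{in}$ and $W^{out}$ with their images in $\Fr^S = SL(2,\C)$. Every spin frame lies in $W^{in}$ for exactly one spin-decorated horosphere: its first vector determines $H$, its second determines $v$, and a lift over the connected, simply connected surface $H$ is specified by one value.

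The set $\Hor^S$ of spin-decorated horospheres has the following natural coordinates. Given $(H,W)$, the oriented geodesic from the centre of $H$ through $o$ meets $H$ at a single point $p$, at some signed distance $s$ from $o$. Translating $W^{in}(p)$ back along this geodesic gives a spin frame $U$ at $o$, that is, an element of $SU(2)$. By the previous paragraph this construction is reversible, so
\begin{equation}
\label{Eqn:coordinates}
\Hor^S \To SU(2) \times \R, \qquad (H,W) \mapsto (U,s)
\end{equation}
is a bijection. Forgetting the sign of $U$ leaves a point of the sphere at infinity, a unit tangent vector to that sphere, and the number $s$. These are the usual smooth coordinates on the space of decorated horospheres, so \eqref{Eqn:coordinates} gives $\Hor^S$ its smooth structure as the double cover of that space, as in \cite{Mathews}.

\begin{proof}[Proof of Theorem~\ref{Thm:1}]
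Let $H_0$ be the plane $z=1$, decorated by $\partial_y$, and let
\[
P = \left\{ \begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix} \;\middle|\; b \in \C \right\}
\]
be the stabiliser of $e_1$. By \eqref{Eqn:triangular}, $P$ acts by horizontal translations, so the inward frame field of $H_0$ is $P.F_0$. Every decorated horosphere is $A.H_0$ for some $A \in SL(2,\C)$: choose $A$ so that $A.F_0$ is one of its inward frames. The two continuous lifts of its inward frame field are then $AP$ and $(-A)P$. Hence the sets $W^{in}$ are exactly the left cosets of $P$.

The coset $AP$ consists of the matrices with the same first column as $A$, and every nonzero spinor is the first column of some $A \in SL(2,\C)$. So each $W^{in}$ is $W^{in}_\kappa$ for a unique $\kappa \in \C_*^2$, and every $\kappa$ occurs. By Lemma~\ref{Lem:motions}(ii), the corresponding outward field is
\[
\{ (-\tau,\kappa) \mid \det(\kappa,\tau) = 1 \} = W^{out}_\kappa.
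\]
Thus $\kappa \mapsto W_\kappa$ is a bijection $\C_*^2 \To \Hor^S$. It is equivariant because $B(\kappa,\tau) = (B\kappa,B\tau)$.

Finally, if $W_\kappa$ has coordinates $(U,s)$, then translating $U$ by $s$ gives an element of $W^{in}_\kappa$. By Lemma~\ref{Lem:motions}(i),
\[
\kappa = e^{-s/2} \, U e_1.
\]
Now $U \mapsto Ue_1$ is a diffeomorphism from $SU(2)$ to the unit sphere in $\C^2$. So $(U,s) \mapsto \kappa$ is the polar coordinate diffeomorphism $S^3 \times \R \To \C_*^2$.
\end{proof}

Write $H_\kappa$ for the horosphere of $W_\kappa$. To draw it, we only need one upper triangular matrix having $\kappa$ as a column.

\begin{prop}
\label{Prop:explicit}
For $\kappa = (\xi,\eta) \in \C_*^2$, the centre of $H_\kappa$ is $[\kappa] = \xi/\eta$.
\begin{enumerate}
\item
When $\eta = 0$, $H_\kappa$ is the plane $z = |\xi|^2$, decorated in the direction $i\xi^2$.
\item
When $\eta \neq 0$, $H_\kappa$ is a sphere of Euclidean diameter $|\eta|^{-2}$, decorated at its highest point in the direction $i\eta^{-2}$.
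\end{enumerate}
\end{prop}

\begin{proof}
An inward frame is adapted to a geodesic leaving the centre, so the centre is $[\kappa]$ by \eqref{Eqn:adapted}. In the two cases take respectively
\[
\begin{pmatrix} \xi & 0 \\ 0 & \xi^{-1} \end{pmatrix} \in W^{in}_\kappa,
\qquad
\begin{pmatrix} \eta^{-1} & \xi \\ 0 & \eta \end{pmatrix} \in W^{out}_\kappa.
\]
By \eqref{Eqn:triangular}, the first is a spin frame at $(w,z) = (0,|\xi|^2)$, with second vector in the direction $i\xi^2$. The other is a spin frame at $(\xi/\eta, |\eta|^{-2})$, directly above the centre, with second vector in the direction $i\eta^{-2}$.
\end{proof}

These are the formulas of \cite{Mathews}. As $SL(2,\C)$ is transitive on $\C_*^2$, an equivariant map is determined by its value at $e_1$, and the two spin lifts of $H_0$ are $W_{\pm e_1}$. Hence $\kappa \mapsto W_\kappa$ and $\kappa \mapsto W_{-\kappa}$ are the only equivariant maps satisfying these formulas. In \cite{Mathews} this overall sign is left to a choice of basepoints; it has no effect on Theorem~\ref{Thm:2}.

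\section{Complex lambda lengths}
\label{Sec:lambda}

Let $(H_1,W_1)$ and $(H_2,W_2)$ be spin-decorated horospheres with distinct centres. The oriented geodesic $\gamma$ from the first centre to the second meets each $H_j$ at a single point $p_j$, and both $W_1^{in}(p_1)$ and $W_2^{out}(p_2)$ are adapted to $\gamma$.

\begin{defn}[\cite{Mathews}]
Suppose that translation along $\gamma$ by $\rho$, followed by rotation about $\gamma$ by $\theta$, takes $W_1^{in}(p_1)$ to $W_2^{out}(p_2)$. Then $d = \rho + i\theta$, taken modulo $4\pi i$, is the \emph{complex distance} from $(H_1,W_1)$ to $(H_2,W_2)$, and $e^{d/2}$ is the \emph{complex lambda length}. For concentric horospheres, the complex lambda length is defined to be $0$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{Thm:2}]
Put $\delta = \{\kappa_1,\kappa_2\}$. If $\delta = 0$ then the centres $[\kappa_1], [\kappa_2]$ coincide, and the lambda length is $0$. Otherwise the centres are distinct, and the matrices
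\[
A_1 = (\kappa_1, \; \kappa_2/\delta) \in W^{in}_{\kappa_1},
\qquad
A_2 = (\kappa_1/\delta, \; \kappa_2) \in W^{out}_{\kappa_2}
\]
have determinant $1$. By \eqref{Eqn:adapted} both are adapted to $\gamma$. So $A_j$ is based at $\gamma \cap H_{\kappa_j} = \{p_j\}$, and $A_1, A_2$ are the two spin frames in the definition of $d$. By Lemma~\ref{Lem:motions}(i), the second column of $A_2$ is $e^{d/2}$ times that of $A_1$. Hence $e^{d/2} = \delta$.
\end{proof}

\section{Hyperbolic geometry applications}
\label{Sec:applications}

Place a spin-decorated horosphere at each vertex $0,1,2,3$ of an ideal tetrahedron. By Theorem~\ref{Thm:1} these come from spinors $\kappa_0, \ldots, \kappa_3$, and by Theorem~\ref{Thm:2} their lambda lengths are $\lambda_{jk} = \{\kappa_j,\kappa_k\}$. In particular $\lambda_{jk} = -\lambda_{kj}$. The expression
\[
\{\kappa_2,\kappa_3\} \, \kappa_1 - \{\kappa_1,\kappa_3\} \, \kappa_2 + \{\kappa_1,\kappa_2\} \, \kappa_3
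\]
is alternating and trilinear on a 2-dimensional space, so it vanishes. Applying $\{\kappa_0, \cdot\}$ gives the Pl\"{u}cker relation, which is the Ptolemy equation of \cite[theorem 3]{Mathews}:
\[
\lambda_{01}\lambda_{23} + \lambda_{03}\lambda_{12} = \lambda_{02}\lambda_{13}.
\]

\end{document}
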